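# A short proof for online prize-collecting node-weighted Steiner forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borst, Eliáš and Venzin proved that online prize-collecting node-weighted Steiner forest has a randomized $O(\log k\log n)$-competitive algorithm. We give a self-contained proof in three short lemmas. The algorithm is augmented greedy with at most one round of coin tosses per request. It uses no linear program and no auxiliary online algorithm, and it never guesses $k$ or the optimum.

## 1. The theorem and its history

We are given an undirected graph $G=(V,E)$ with $n$ vertices and weights $w_v\ge 0$. Requests $(s_i,t_i,p_i)$ arrive for $i=1,\dots,k$, where $s_i,t_i\in V$ are *terminals* and $p_i\in[0,\infty]$ is a *penalty*. The algorithm maintains a growing set $S$ of bought vertices. On each request it must either connect $s_i$ and $t_i$ in $G[S]$ or pay $p_i$.

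Its cost $\mathrm{ALG}$ is $w(S)$ plus the penalties paid, and $\mathrm{OPT}$ is the optimal offline cost. The adversary is oblivious: the request sequence is fixed in advance, but neither it nor its length is known to the algorithm.

**Theorem.** *There is a randomized polynomial-time online algorithm such that, on every request sequence,*
$$
\mathbb E[\mathrm{ALG}]\ \le\ \bigl(31+38\ln(10\min\{k,n\})\bigr)\,\bigl(3+2\log_2 n\bigr)\cdot \mathrm{OPT}.
$$
*In particular, it is $O(\log k\log n)$-competitive.*

This is the main theorem of Borst, Eliáš and Venzin [BEV, Theorem 1], with explicit constants. We do not treat their further results on deterministic algorithms and facility location.

### Previous results

Naor, Panigrahi and Singh [NPS] obtained the ratio $O(\log^2k\log n)$ for trees. Hajiaghayi, Liaghat and Panigrahi extended it to forests [HLP13] and, losing another logarithm, to penalties [HLP14]. For polynomial-time algorithms and polynomially related $k$ and $n$, the ratio $O(\log k\log n)$ is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$ [K]. We know of three routes to this ratio.

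* **Borst, Eliáš and Venzin [BEV]** reduce the problem to online non-metric facility location. They solve its LP online, reduce the rounding to set cover rounding, and prove a rounding theorem against "semi-adaptive" adversaries. Several parameters, including $k$ and the optimum, are found by guessing and restarting.
* **Borst and Venzin [BV]** treat the rent-or-buy version, with a refined bound. They replace facility location by prize-collecting set cover. They still use an online LP algorithm and the semi-adaptive rounding theorem.
* **Koutsoutis, Lerner, Levin and Yu [KLLY]** give the simplest previous route we know of. Their Section 3 rounds the flow LP for node-weighted Steiner tree. It samples vertices at $\Theta(\log k)$ times their LP values, runs greedy, and charges the greedy paths to the fractional flow, outside a failure event and within a window of $O(\log k)$ scales. They report that this implies an $O(\log k\log n)$-competitive online algorithm (their Appendix C). Used online, such a rounding scheme also needs a competitive algorithm for the LP.

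### What is new

Our contribution is the proof. The routes above first solve a fractional problem online and then round it. We dispense with both stages and compare every cost with one quantity $Y$, the total radius of the balls that the algorithm opens. Two arguments make this possible.

1. We charge $Y$ directly to the vertices of an integral optimum. The logarithm from the distance scales and the logarithm from multiplicative weights then add, giving $\mathbb E Y=O(\log n)\,\mathrm{OPT}$ (Lemma 2).
2. The expected cost of the randomly bought vertices is at most $O(\log k)\,\mathbb EY$ plus half of itself (Lemma 3). This inequality handles all scales at once. It needs no failure event or window of scales, and $k$ appears only in the analysis.

The algorithm is assembled from known ideas:

* The merge step is the augmented greedy step of Berman and Coulston [BC], used for node weights in [HLP13, BEV].
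* Treating expensive vertices near a terminal as a covering problem goes back to [NPS, HLP13]; see also [BV].
* The tossing rule is essentially the randomized winnowing rule of Berman and DasGupta [BD] for set cover. The exponential potential in Lemma 3 is in the spirit of [AAABN].
* [KLLY] interleave sampling and multiplicative updates with augmented greedy in the random-order model.
* The coin that handles penalties follows [AAB, M].

The proof uses no result from these papers.

## 2. The algorithm

A request whose terminals lie in different components of $G$ costs every solution its penalty, so we ignore such requests.

Attach two leaves of weight zero to every vertex. In each request, replace $s_i$ by its first leaf and $t_i$ by its second. This changes no costs. Now all terminals have weight zero, and at most $n$ vertices have positive weight. The number $m$ of distinct terminals in the sequence satisfies $2\le m\le 2\min\{k,n\}$.

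Let $d(u,v)$ be the least total weight of the interior vertices of a $u$–$v$ path. It always refers to the original weights, whatever has been bought. Note that
$$d(u,u')\le d(u,v)+w_v+d(v,u').$$

A *scale* is a number $r=2^j$ with $j\in\mathbb Z$. For a terminal $u$ and a scale $r$, the set of expensive vertices near $u$ is
$$A(u,r)=\{v:\ d(u,v)\le r\le w_v\}.$$

Every vertex $v$ has a *rank* $\rho_v$ and a counter $x_v$, both initially $0$. An *$r$-hub of $u$* is a vertex $v$ with $\rho_v\ge r$ and $d(u,v)\le 3r$. All ties below are broken by any fixed rule.

> **On request $(s,t,p)$:** find an $s$–$t$ path $P$ minimizing $D=w(P\setminus S)$. If $D=0$, buy $P$ and stop. Otherwise let $r$ be the scale with $6r<D\le 12r$.
>
> **Case 1: both $s$ and $t$ have an $r$-hub.** *Merge:* buy $P$, and buy a $d$-shortest path from each of $s,t$ to one of its $r$-hubs.
>
> **Case 2: some $u\in\{s,t\}$ has no $r$-hub.** With probability $\min\{1,p/r\}$, *open* $(u,r)$. Otherwise pay $p$.
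>
> **To open $(u,r)$:** buy $P$, set $\rho_u\leftarrow r$, and *toss* each $v\in A(u,r)$.
>
> **To toss $v$:** let $q=\min\{1,\ (x_v+\tfrac1n)\,r/w_v\}$ and add $q$ to $x_v$. With probability $q$, the vertex $v$ *wins*: buy it and set $\rho_v\leftarrow w_v$.

Every request is either connected or paid for. Each takes three shortest-path computations and $O(n)$ further arithmetic operations and coin flips.

Every vertex of positive rank has been bought. Just before $(u,r)$ is opened, $u$ has no $r$-hub, so $u$ and all vertices of $A(u,r)$ have rank below $r$. Hence ranks never decrease, and:

$(\ast)$ *Each pair $(u,r)$ is opened at most once, and only if no vertex of $A(u,r)$ has won before. In particular, a winner is never tossed again.*

## 3. The analysis

Let $R$ be the final set of winners, and let $Y$ be the sum of $r$ over all opened pairs $(u,r)$. A run has at most $k(n+1)$ coin flips, so the probability space is finite.

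**Lemma 1.** $\ \mathbb E[\mathrm{ALG}]\le 31\,\mathbb E Y+19\,\mathbb E\,w(R)$.

*Proof.* Consider a request in Case 2, and condition on the past. If $p\ge r$, no penalty is paid. If $p<r$, the expected penalty is at most $p$, which is the expected increase of $Y$. So the expected total penalty is at most $\mathbb EY$. The paths bought in openings cost at most $12Y$, and the winners cost at most $w(R)$.

A merge at scale $r$ costs at most $12r+3r+3r=18r$, because its two hubs $a,b$ are already bought. Before the merge, $a$ and $b$ lie in different components of $G[S]$, since otherwise $D\le 6r$. Afterwards they lie in the same component. So the pairs $ab$, over all merges at all scales, are the edges of a forest.

Root each tree of this forest and assign each edge to its child endpoint. Every vertex receives at most one edge, and its final rank is at least the scale of that edge. So the merges cost at most
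$$18\sum_v\rho_v\le 18\,(Y+w(R)).$$
Adding the four bounds proves the lemma. ∎

**Lemma 2.** $\ \mathbb EY\le(3+2\log_2n)\,\mathrm{OPT}$.

*Proof.* Let $S^*$ be the vertex set of an optimal solution, and let $W=w(S^*)$. A request with penalty $p$ increases $Y$ by at most $p$ in expectation. So the requests that $S^*$ does not connect contribute at most $\mathrm{OPT}-W$ to $\mathbb EY$.

Now suppose that a request connected by $S^*$ opens $(u,r)$. Then $G[S^*]$ contains a path from $u$ of weight at least $D>r$, so $r<W$. Take the shortest initial segment of this path that has weight at least $r$. Every vertex $v$ of the segment has $d(u,v)\le r$. *Charge* $\min\{r,w_v\}$ to each such $v$. These charges add up to at least $r$, so it suffices to bound the total charge to each $v\in S^*$ with $w_v>0$.

*Charges with $r>w_v$.* There is at most one per scale. Indeed, if $(u,r)$ and later $(u',r)$ both charged $v$, then $d(u',u)\le r+w_v+r\le 3r$, and $u$ would have been an $r$-hub of $u'$. Since $w_v<r<W$, these charges total at most
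$$w_v\bigl(1+\log_2(W/w_v)\bigr).$$

*Charges with $r\le w_v$.* Here $v\in A(u,r)$, so $v$ is tossed. A losing toss has $q<1$, so it multiplies $x_v+\frac1n$ by $1+r/w_v\ge 2^{r/w_v}$. Hence the charges at losing tosses total at most $w_v\log_2(1+nx_v)$, where $x_v$ is the final counter. There is at most one winning toss, and its charge is at most $w_v$.

Each toss adds its winning probability to $x_v$. So $\mathbb E x_v$ is the expected number of wins of $v$, which is at most $1$. By concavity of the logarithm, the expected total of these charges is at most
$$w_v\bigl(1+\log_2(1+n)\bigr)\le w_v(2+\log_2n).$$

Finally, sum both bounds over the at most $n$ vertices of positive weight in $S^*$. Concavity also gives $\sum_v w_v\log_2(W/w_v)\le W\log_2n$. Therefore
$$\mathbb EY\le(\mathrm{OPT}-W)+(3+2\log_2n)\,W\le(3+2\log_2 n)\,\mathrm{OPT}.\qquad ∎$$

It remains to pay for the winners. The tosses of an opening are expensive in expectation only if the counters in $A(u,r)$ have a large sum. But then some vertex of $A(u,r)$ has very likely won already, which prevents the opening.

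**Lemma 3.** $\ \mathbb E\,w(R)\le 2\ln(5m)\,\mathbb EY$.

*Proof.* Let $u$ range over the $m$ terminals and $r$ over all scales. Let $I_{u,r}$ be the indicator that $(u,r)$ is opened, so that $Y=\sum_{u,r}rI_{u,r}$. Let $X_{u,r}$ be the value of $\sum_{v\in A(u,r)}x_v$ just before that opening, or at the end of the run if it never happens.

Given the past, the winners of an opening $(u,r)$ have expected weight at most $\sum_{v\in A(u,r)}(x_v+\frac1n)\,r\le r\,(1+X_{u,r})$. Hence
$$\mathbb E\,w(R)\le\sum_{u,r}r\;\mathbb E\bigl[I_{u,r}(1+X_{u,r})\bigr].\tag{1}$$

Fix $(u,r)$ and write $A,I,X$ for $A(u,r),I_{u,r},X_{u,r}$. The set $A$ is not random. Follow the quantity that equals $\exp(\sum_{v\in A}x_v)$ while no vertex of $A$ has won, and equals $0$ afterwards. It starts at $1$ and changes only when a vertex of $A$ is tossed. Given the past, such a toss multiplies it in expectation by $(1-q)e^q\le1$.

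Freeze this quantity just before the tosses of the opening $(u,r)$, if that opening happens, and let $Z$ be its final value. By induction on the coin flips, $\mathbb EZ\le1$.

There are two possibilities. Either $Z=e^X\ge1$, or $Z=0$. In the second case a vertex of $A$ has won before any opening of $(u,r)$, so $w(R)\ge r$, and $I=0$ by $(\ast)$. In both cases
$$I\,(e^X-1)\le Z-1+\mathbf 1[w(R)\ge r].$$
Taking expectations,
$$\mathbb E\bigl[I\,(e^X-1)\bigr]\le\Pr[w(R)\ge r].\tag{2}$$

Apply $1+y\le e^y$ with $y=X-\ln(4m)$, and use $\frac1{4m}\le\frac18<\ln\frac54$. This gives
$$1+X\le\ln(4m)+\frac{e^X}{4m}\le\ln(5m)+\frac{e^X-1}{4m}.\tag{3}$$

Substitute (3) and then (2) into (1). The scales not exceeding a number $a\ge0$ sum to at most $2a$, so
$$
\mathbb E\,w(R)\ \le\ \ln(5m)\,\mathbb EY+\frac1{4m}\sum_u\sum_r r\Pr[w(R)\ge r]\ \le\ \ln(5m)\,\mathbb EY+\frac12\,\mathbb E\,w(R).
$$
Since $w(R)\le w(V)<\infty$, rearranging proves the lemma. ∎

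**Proof of the Theorem.** Lemmas 1, 3 and 2, in that order, give
$$\mathbb E[\mathrm{ALG}]\le\bigl(31+38\ln(5m)\bigr)\,\mathbb EY\le\bigl(31+38\ln(5m)\bigr)(3+2\log_2n)\,\mathrm{OPT},$$
and $m\le2\min\{k,n\}$. ∎
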